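\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[small]{caption}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\fbin}{f_{\textup{bin}}}
\newcommand{\fid}{f_{\textup{id}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title{\bf How Many Exchanges Does It Take\\ to Reform an Unfair Allocation?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that each of $n$ agents holds $s$ indivisible goods, and that pairs of agents exchange goods until the allocation is envy-free up to one good (EF1).
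Yuen, Igarashi, Kamiyama, and Suksompong showed that the worst-case number of exchanges is $s(n-1)/2$ when $n$ divides $s$, and asked for tight bounds otherwise.
We prove that for every fixed $s$ the answer is $(s-1)n-o(n)$, even for binary utilities.
This is twice the previous lower bound, and it means that round-robin is asymptotically optimal.
For arbitrary $s$, we bound the deviation from $s(n-1)/2$ in terms of the distance $d$ from $s$ to the nearest multiple of $n$.
The deviation is $O(n)$ exactly when $d$ is bounded, has order $dn$ for all larger $d$ up to $\ln n$, and is $\Omega(n^{3/2})$ when $d$ is proportional to $n$.
Finally, we confirm their conjecture that about $sn/4$ exchanges suffice for identical utilities.
\end{abstract}

\section{Introduction}

The theory of fair division offers simple and robust guarantees for indivisible goods.
The best known of these is \emph{envy-freeness up to one good (EF1)}, under which any envy towards an agent vanishes once a suitable good is taken out of her bundle \citep{LMMS04,Budish11}.
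For additive utilities, EF1 is achieved by the \emph{round-robin algorithm}, in which the agents take turns choosing a best remaining good.

Often, however, the goods already have owners, and moving them is costly.
The task is then to make the existing allocation fair while disturbing it as little as possible.
\citet{YIKS25} proposed to measure this disturbance by the number of \emph{exchanges}, each of which swaps one good for another between two agents.
If every agent starts with the same number of goods, an EF1 allocation can always be reached in this way.
Let $f(n,s)$ be the number of exchanges needed in the worst case for $n$ agents with $s$ goods each, and let $r$ be the remainder of $s$ modulo $n$.
Yuen et al.\ proved that $f(n,s)=s(n-1)/2$ if $r=0$, and that otherwise
\begin{equation}\label{eq:known}
\frac{s(n-1)}{2}-\frac{n-r}{2}\;\le\; f(n,s)\;\le\;\frac{s(n-1)}{2}+\frac{r(n-3)}{2}+1 .
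\end{equation}
They left the gap in \eqref{eq:known} as an open problem.
They also conjectured that the answer drops to roughly $sn/4$ when the agents have identical utilities.

The gap matters most when there are many agents.
For $s<n$, the bounds read $(s-1)n/2\le f(n,s)\le s(n-2)+1$, so even the leading constant is undetermined.
An exchange moves two goods, and the lower bound reflects the hope that both moves can be made useful.
Is this always possible?
And if not, how much is lost?

\subsection{Our Results}

We show that the lower bound in \eqref{eq:known} is in general far from the truth.
The model is described in Section~\ref{sec:prelim}, and Table~\ref{tab:results} gives an overview of the results.

In Section~\ref{sec:constant}, we settle the asymptotics when the bundle size is constant.
Carrying out round-robin through exchanges gives $f(n,s)\le(s-1)(n-1)$, which improves on \eqref{eq:known} whenever $s<n$.
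Our main result is a matching lower bound: for every fixed $s$,
\[
f(n,s)=(s-1)n-o(n),
\]
and the same is true for binary utilities.
Thus, there are instances in which one can hardly do better than to spend a separate exchange on each pick of round-robin.

In Section~\ref{sec:arbitrary}, we allow $s$ to be arbitrary and study the \emph{excess} $e(n,s)=f(n,s)-s(n-1)/2$.
Let $d=\min\{r,n-r\}$, and suppose that $d\ge 1$.
We prove that, for absolute constants $c,C>0$,
\[
cn\cdot\min\left\{d,\sqrt{d\ln(n/d)}\right\}-Cn\;\le\; e(n,s)\;\le\;\tfrac32\, r(n-r)\;\le\;\tfrac32\, dn .
\]
The two sides have the same order for every $d$ between a constant and $\ln n$.
Neither side depends on the quotient of $s$ by $n$, so the obstruction does not disappear when the bundles are large.
We also give an explicit lower bound which improves on \eqref{eq:known} already for three agents.

In Section~\ref{sec:identical}, we prove the conjecture on identical utilities.
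For all $n$ and $s$, the worst-case number of exchanges differs from $s\lfloor n^2/4\rfloor/n$ by less than $n$.

Our results do not determine $f(n,s)$ throughout its range.
In particular, the order of the excess remains open when $d$ is much larger than $\ln n$.

\begin{table}[tb]
\centering
\small
\begin{tabular}{lll}
\toprule
setting & \citet{YIKS25} & this paper\\
\midrule
$s$ fixed, $n\to\infty$ & $(s-1)n/2\le f\le s(n-2)+1$ & $f=(s-1)n-o(n)$ (Thm.~\ref{thm:constant})\\
$d_0\le d\le\ln n$ & $-(n-r)/2\le e\le r(n-3)/2+1$ & $e=\Theta(dn)$ (Cor.~\ref{cor:order})\\
$d=\Theta(n)$ & $-O(n)\le e\le O(n^2)$ & $e=\Omega(n^{3/2})$ (Thm.~\ref{thm:lower})\\
identical utilities & roughly $sn/4$ (conjecture) & $s\lfloor n^2/4\rfloor/n+O(n)$ (Thm.~\ref{thm:identical})\\
\bottomrule
\end{tabular}
\caption{Worst-case number of exchanges needed to reach EF1. Here, $d$ is the distance from $s$ to the nearest multiple of $n$, $d_0$ is an absolute constant, and $e=f-s(n-1)/2$.}
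\label{tab:results}
\end{table}

\subsection{Additional Related Work}

Several recent papers consider the repair of an existing allocation.
\citet{CNR25} restored EF1 through transfers after a change in the set of goods or agents, and \citet{BDI26} studied the complexity of minimizing the number of reallocated goods.
\citet{KPKP26} bounded the number of goods that must move after one utility is perturbed.
For lexicographic utilities, they noted that one round of picking is enough to reach EF1; Theorem~\ref{thm:roundrobin} similarly stops round-robin early.
\citet{IKSY24} and \citet{FS26} investigated sequences of exchanges between two given fair allocations.
To our knowledge, \eqref{eq:known} has not been improved before.

Our main construction is inspired by a result of \citet{AHLNVW15}: there are digraphs with no short cycles in which every small set of vertices has a common in-neighbor.
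Their proof uses a theorem of \citet{Haight73} on difference sets.
One common in-neighbor would make only a tiny fraction of our agents envious, so we need a stronger property that involves almost all vertices.
From the proof of Haight's theorem by \citet{Ruzsa16}, we borrow the idea of excluding unwanted configurations in order of length, with one new coordinate for each configuration.
We obtain the stronger property by taking these coordinates in sparse expanders.

The lower bound in Section~\ref{sec:arbitrary} is a discrepancy argument with a random matrix.
Discrepancy has previously been used for lower bounds on fair division among groups \citep{MS22,CLS25}.

\section{Preliminaries}\label{sec:prelim}

We use the model of \citet{YIKS25}.
There are $n\ge2$ agents, forming the set $N=\{1,\dots,n\}$, and $m=ns$ goods, where $s\ge1$.
Agent $i$ has a non-negative additive utility function $u_i$.
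Utilities are \emph{binary} if every good is worth $0$ or $1$ to every agent, and \emph{identical} if all $u_i$ equal a single function $u$.
Throughout the paper, an \emph{allocation} $\cB=(B_1,\dots,B_n)$ is a partition of the goods into bundles of size exactly $s$.
It is \emph{EF1} if for all $i,j\in N$, some $g\in B_j$ satisfies $u_i(B_i)\ge u_i(B_j\setminus\{g\})$.

In an \emph{exchange}, two agents hand each other one good.
We denote the initial allocation by $\cA=(A_1,\dots,A_n)$.
The number $f(n,s)$ is the maximum, over all utility functions and initial allocations, of the least number of exchanges that lead to an EF1 allocation.
Restricting the maximum to binary and to identical utilities gives $\fbin(n,s)$ and $\fid(n,s)$, respectively.
We write $s=qn+r$ with $0\le r<n$, and $d=\min\{r,n-r\}$.

The \emph{item graph} of an allocation $\cB$ is the directed multigraph on $N$ that has an edge $(k,j)$ for every good in $A_k\cap B_j$.
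Loops count as cycles of length one.
All in-degrees and out-degrees equal $s$, so any collection of edge-disjoint cycles extends to a partition of the edges into cycles.
We need two known facts.

\begin{lemma}[{\citealp[Prop.~4.1]{IKSY24}}]\label{lem:cycles}
The least number of exchanges that turn $\cA$ into $\cB$ is $m-c^*$, where $c^*$ is the largest number of edge-disjoint directed cycles in the item graph of $\cB$.
\end{lemma}

\begin{lemma}[\citealp{BB18}]\label{lem:categories}
If the goods are partitioned into categories whose sizes are multiples of $n$, then some EF1 allocation gives every agent exactly a $1/n$ fraction of each category.
\end{lemma}

We also use the Chernoff bound in the following form: a sum of independent indicator variables with mean at least $\mu$ falls below $\mu/2$ with probability at most $\exp(-\mu/8)$.

\section{Constant Bundle Size}\label{sec:constant}

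In this section, we determine $f(n,s)$ asymptotically when $s$ is fixed and $n$ grows.

\subsection{Upper Bound}

The last round of round-robin is not needed for EF1, and each of the other rounds can be carried out with $n-1$ exchanges.

\begin{theorem}\label{thm:roundrobin}
For all $n$ and $s$, we have $f(n,s)\le(s-1)(n-1)$.
\end{theorem}

\begin{proof}
Run $s-1$ rounds of round-robin on the set of all goods.
We deliver the picks one round at a time, and never move a good again once it has been delivered.
Consider a round, and map each agent to the current holder of her pick.
This map has a cycle, say of length $\ell\ge1$, and the picks of the agents on this cycle can be delivered with $\ell-1$ exchanges.
Each of the other $n-\ell$ agents in turn obtains her pick with at most one exchange, in which she gives up any undelivered good.
Hence, a round takes at most $n-1$ exchanges.

At the end, agent $j$ holds her picks $b_1,\dots,b_{s-1}$, listed in order, and one good $b_s$ that nobody picked.
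For $1\le t\le s-1$, the good $b_{t+1}$ was available when agent $i$ made her $t$-th pick.
Summing over $t$ gives $u_i(B_i)\ge u_i(B_j\setminus\{b_1\})$, so the allocation is EF1.
\end{proof}

\subsection{Lower Bound}

We want binary utilities with two properties.
First, in every allocation, almost every agent should value all $s$ goods of some bundle.
EF1 then forces her to obtain $s-1$ goods that she values.
Second, there should be no short cycle of agents each of whom values the initial goods of the next.
By Lemma~\ref{lem:cycles}, almost every valued good then costs a whole exchange.

We build such utilities from a digraph.
A \emph{closed walk} always has positive length and follows the directions of the edges.
The building block is a sparse expander, obtained by the deletion method of \citet{Erdos59}.

\begin{lemma}\label{lem:expander}
For every positive integer $k$ and every $\eta>0$, there is a digraph $G=(W,F)$ that has no closed walk of length at most $k$, but has an edge from $X$ to $Y$ for all $X,Y\subseteq W$ of size at least $\eta|W|$.
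\end{lemma}

\begin{proof}
Let $C=16/\eta^2$, and let $W$ have a large size $w$.
Make each pair in $W\times W$ an edge independently with probability $C/w$.
For $X$ and $Y$ as in the statement, the expected number of edges from $X$ to $Y$ is at least $16w$.
With probability at least $1-4^w\exp(-2w)$, all such pairs are therefore joined by at least $8w$ edges.
The expected number of cycles of length at most $k$ is at most $C+\dots+C^k$, so with probability tending to $1$ there are at most $w$ of them.
Take an outcome with both properties, and delete one edge from each of these cycles.
\end{proof}

An \emph{$s$-digraph} $D$ consists of a finite nonempty vertex set $V$ and $s$ \emph{layers} $E_1,\dots,E_s\subseteq V\times V$.
Walks in $D$ may use edges of any layer.
A vertex $z$ \emph{covers} a tuple $(y_1,\dots,y_s)\in V^s$ if $(z,y_a)\in E_a$ for every $a$.
A finite nonempty list $\cT$ of tuples, possibly with repetitions, is \emph{spread} if for every position $a$ and vertex $v$, at most $2|\cT|/|V|$ of its tuples have $v$ in position $a$.
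We call $D$ \emph{$\eps$-covering} if there exists $\delta>0$ with the following property: for every spread list $\cT$, all but at most $\eps|V|$ vertices cover at least $\delta|\cT|$ tuples of $\cT$ each.

The next lemma shows that every vertex can have one of its layers thinned out by an expander at almost no loss in the covering property.

\begin{lemma}\label{lem:step}
Let $D$ be an $\eps$-covering $s$-digraph on $V$, let $\rho\colon V\to\{1,\dots,s\}$, let $k$ be a positive integer, and let $\gamma>0$.
There is a digraph $G=(W,F)$ with no closed walk of length at most $k$ such that the $s$-digraph on $V\times W$ with layers
\[
E'_a=\big\{((z,w),(y,w'))\;:\;(z,y)\in E_a,\text{ and }(w,w')\in F\text{ if }a=\rho(z)\big\}
\]
is $(\eps+\gamma)$-covering.
\end{lemma}

\begin{proof}
Let $\delta$ be the constant for $D$, and take $G$ from Lemma~\ref{lem:expander} with $\eta=\min\{\gamma,\delta/4\}$.
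Let $\cT$ be a spread list over $V\times W$.
Its projection to $V$ is spread as well.
Hence, for all but at most $\eps|V|$ vertices $z$, the sublist $\cT_z$ of tuples whose projection is covered by $z$ has size at least $\delta|\cT|$.
Fix such a vertex $z$.

Define the \emph{label} of a tuple to be the $W$-coordinate of its entry in position $\rho(z)$.
Since $\cT$ is spread, each label occurs at most $2|\cT|/|W|$ times.
Let $U\subseteq W$ consist of the labels that occur at least $\delta|\cT|/(2|W|)$ times in $\cT_z$.
Then
\[
\delta|\cT|\le|\cT_z|\le|U|\cdot\frac{2|\cT|}{|W|}+\frac{\delta|\cT|}{2},
\]
so $|U|\ge\delta|W|/4\ge\eta|W|$.
By the choice of $G$, fewer than $\gamma|W|$ vertices $w\in W$ have no edge to $U$.
If $w$ has an edge to some $w'\in U$, then $(z,w)$ covers every tuple of $\cT_z$ with label $w'$.
It follows that all but at most $(\eps+\gamma)|V||W|$ vertices cover at least $\delta|\cT|/(2|W|)$ tuples each.
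\end{proof}

A cycle leaves each of its vertices only once, so it uses just one layer at each vertex.
This is why repeated applications of Lemma~\ref{lem:step} can destroy all short cycles.

\begin{lemma}\label{lem:digraph}
For all positive integers $s$ and $k$ and every $\eps>0$, there is an $\eps$-covering $s$-digraph with no closed walk of length at most $k$.
\end{lemma}

\begin{proof}
For $\ell=0,1,\dots,k$, we construct an $(\ell\eps/k)$-covering $s$-digraph $D_\ell$ with no closed walk of length at most $\ell$.
Let $D_0$ be a single vertex with a loop in every layer.

Suppose that $D_{\ell-1}$ has been constructed on the vertex set $V$, and list all maps from $V$ to $\{1,\dots,s\}$ as $\rho_1,\dots,\rho_R$.
Starting from $D_{\ell-1}$, apply Lemma~\ref{lem:step} $R$ times in succession with $\gamma=\eps/(kR)$.
In the $t$-th application, use the map $\rho_t$, evaluated on the $V$-coordinate, and call the resulting digraph $G_t=(W_t,F_t)$.
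The outcome is an $(\ell\eps/k)$-covering $s$-digraph $D_\ell$ on $V\times W_1\times\dots\times W_R$.

Assume for contradiction that $D_\ell$ has a closed walk of length at most $\ell$.
Its projection to $V$ is a closed walk in $D_{\ell-1}$.
Since $D_{\ell-1}$ has no closed walk shorter than $\ell$, the length is exactly $\ell$ and the projected vertices $z_1,\dots,z_\ell$ are distinct.
For each $h$, let $a_h$ be a layer of $D_\ell$ containing the edge by which the walk leaves its $h$-th vertex.
As the $z_h$ are distinct, some $\rho_t$ satisfies $\rho_t(z_h)=a_h$ for all $h$.
The $W_t$-coordinates of the walk then form a closed walk of length $\ell\le k$ in $G_t$, a contradiction.
\end{proof}

We are ready to prove our main result.

\begin{theorem}\label{thm:constant}
For every positive integer $s$,
\[
\lim_{n\to\infty}\frac{f(n,s)}{n}=\lim_{n\to\infty}\frac{\fbin(n,s)}{n}=s-1 .
\]
\end{theorem}

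\begin{proof}
By Theorem~\ref{thm:roundrobin}, it suffices to bound $\fbin(n,s)$ from below.
Fix $k$ and $\eps$, let $D$ be the $s$-digraph from Lemma~\ref{lem:digraph}, and let $n\ge|V|$.
Give each agent $i$ a \emph{type} $\phi(i)\in V$ so that each type is used at most $\lceil n/|V|\rceil\le2n/|V|$ times.
Agent $i$ has utility $1$ for every good in $A_j$ if $(\phi(i),\phi(j))$ is an edge in some layer, and utility $0$ for these goods otherwise.

Let $\cB$ be an EF1 allocation.
The bipartite multigraph in which every good joins its initial owner to its final owner is $s$-regular.
By K\H{o}nig's edge-coloring theorem, we can color the goods with $1,\dots,s$ so that each $A_j$ and each $B_j$ contains every color once.
Associate with $B_j$ the tuple whose $a$-th entry is the type of the initial owner of the good of color $a$ in $B_j$.
Every agent contributes exactly once to each position, so these $n$ tuples form a spread list.
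Therefore, all but at most $2\eps n$ agents have a type that covers one of the tuples.
Such an agent has utility $s$ for some bundle of $\cB$, and hence utility at least $s-1$ for her own bundle.

Call a good \emph{unwanted} if it is worth $0$ to its owner in $\cB$.
We have shown that at most $n+2\eps ns$ goods are unwanted.
If a cycle in the item graph contains no unwanted good, then the types along it, read backwards, form a closed walk in $D$.
Such a cycle has length greater than $k$.
Thus, $c^*\le n+2\eps ns+ns/k$, and Lemma~\ref{lem:cycles} gives
\[
\fbin(n,s)\ge(s-1)n-2\eps ns-ns/k .
\]
Since $\eps$ and $k$ are arbitrary, the theorem follows.
\end{proof}

\section{Arbitrary Bundle Size}\label{sec:arbitrary}

We now turn to bounds on the excess $e(n,s)=f(n,s)-s(n-1)/2$ that apply whether or not $s$ is small.
The excess is zero when $r=0$, so we assume in this section that $r\ge1$.

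\subsection{Upper Bound}

The upper bound in \eqref{eq:known} is at its weakest when $s$ falls just short of a multiple of $n$.
It comes from Lemma~\ref{lem:categories}, and a different choice of categories removes this weakness.

\begin{theorem}\label{thm:upper}
For all $n$ and $s$, we have $e(n,s)\le 3r(n-r)/2$.
\end{theorem}

\begin{proof}
Split each $A_k$ into a category of $qn$ goods and a set $R_k$ of $r$ goods.
For each $k\le r$, form another category from $R_k$ together with one good of $R_\ell$ for every $\ell>r$.
These $r$ categories have size $n$ and can be chosen to partition $R_1\cup\dots\cup R_n$.
Let $\cB$ be the EF1 allocation from Lemma~\ref{lem:categories}.

In the item graph, the first $n$ categories yield $q$ loops at each agent and $q$ cycles of length two for each pair of agents.
For $k\le r$, the goods of $R_k$ go to $r$ different agents, so they miss exactly $n-r$ agents.
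Hence, among the $r(r+1)/2$ pairs $(k,j)$ with $k\le j\le r$, all but at most $r(n-r)$ are such that $B_j$ meets $R_k$ and $B_k$ meets $R_j$.
Each such pair yields one more loop or cycle of length two.
By Lemma~\ref{lem:cycles}, the number of exchanges is at most
\[
n(qn+r)-\frac{qn(n+1)}{2}-\frac{r(r+1)}{2}+r(n-r)=\frac{s(n-1)}{2}+\frac{3r(n-r)}{2}.\qedhere
\]
\end{proof}

\subsection{Lower Bounds}

For an allocation $\cB$, let $X$ be the matrix with entries $x_{kj}=|A_k\cap B_j|$.
Its rows and columns sum to $s$.
We measure its asymmetry by $\alpha(X)=\sum_{k<j}|x_{kj}-x_{jk}|$.

\begin{lemma}\label{lem:cost}
Turning $\cA$ into $\cB$ takes at least $(m-\tr X)/2+\alpha(X)/6$ exchanges.
\end{lemma}

\begin{proof}
Consider edge-disjoint cycles in the item graph, of which $c_1$ are loops and $c_2$ have length two.
We have $c_1\le\tr X$ and $c_2\le\sum_{k<j}\min\{x_{kj},x_{jk}\}=(m-\tr X-\alpha(X))/2$.
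The total number of cycles is at most
\[
c_1+c_2+\frac{m-c_1-2c_2}{3}=\frac{m+2c_1+c_2}{3}\le\frac{m+\tr X}{2}-\frac{\alpha(X)}{6},
\]
and Lemma~\ref{lem:cycles} completes the proof.
\end{proof}

We begin with an explicit bound, obtained by slightly perturbing the instance behind the lower bound in \eqref{eq:known}.

\begin{theorem}\label{thm:explicit}
If $q+r\ge n-1$, then $f(n,s)\ge\lfloor s(n-1)/2\rfloor$.
\end{theorem}

\begin{proof}
Give the goods of $A_1$ the weights $2^{-1},\dots,2^{-s}$ and all other goods weight $0$, and let $w(\cdot)$ denote total weight.
Agent $i$ has utility $0$ for the goods in $A_i$ and utility $1-w(g)$ for every other good $g$.
In an EF1 allocation $\cB$, we have for all $j$ that
\begin{equation}\label{eq:explicit}
x_{11}\le x_{1j}+1\qquad\text{and}\qquad x_{ii}\le x_{ij}+1+w(B_j)-w(B_i)\quad\text{for }i\ne1 .
\end{equation}
All bundles have weight less than $1$, so $x_{ii}\le x_{ij}+1$ for all $i$ and $j$.
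Since row $i$ sums to $s$, this implies that $x_{ii}\le q+1$.

By Lemma~\ref{lem:cost}, it is enough to show that $\tr X\le s+1$.
If $x_{11}\le1$, then $\tr X\le1+(n-1)(q+1)=s+n-q-r\le s+1$.
Otherwise, every bundle meets $A_1$, and so the bundles have distinct weights.
Let $B_j$ be the lightest one.
By \eqref{eq:explicit}, $x_{ii}\le x_{ij}$ for all $i\ne1$, and therefore $\tr X\le1+\sum_i x_{ij}=s+1$.
\end{proof}

Together with \eqref{eq:known}, this shows that $f(3,s)\in\{s,s+1\}$ for all $s\ge2$.
For many agents, a much larger excess can be forced.
Throughout the rest of this section, let
\[
L=n/d\qquad\text{and}\qquad\psi=\min\{d,\sqrt{d\ln L}\}.
\]
Note that $L\ge2$ and $\psi\le\sqrt n$.

\begin{theorem}\label{thm:lower}
There are absolute constants $c,C>0$ such that $e(n,s)\ge cn\psi-Cn$ whenever $n$ does not divide $s$.
\end{theorem}

We shall let each agent have utility $0$ for her own goods and about $1$ for the other goods, with a random skew-symmetric perturbation.
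Because $n$ does not divide $s$, no allocation splits the initial bundles evenly, and the rounding errors create envy.
Skew-symmetry ensures that this envy can only be offset by decreasing $\tr X$ or increasing $\alpha(X)$, and both cost exchanges.

Let $S$ be a random $n\times n$ skew-symmetric matrix whose entries above the diagonal are independent and uniform on $[-1,1]$.
Let $\one$ be the all-ones vector, $P=I-\one\one^\top/n$, and $Q=PSP$.
Then $Q$ is skew-symmetric, $Q\one=0$, and all entries of $Q$ lie in $[-3,3]$.
We write $\|\cdot\|$ for the Euclidean norm, and define
\[
\Lambda=\{x-(s/n)\one\;:\;x\in\mathbb{Z}^n,\ \one^\top x=s\}.
\]
The norm on $\Lambda$ is smallest when all entries of $x$ are $q$ or $q+1$, so
\begin{equation}\label{eq:minnorm}
\|v\|^2\ge r(n-r)/n\ge d/2\qquad\text{for all }v\in\Lambda .
\end{equation}

Before proving Theorem~\ref{thm:lower}, we establish two lemmas about $Q$.
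The first handles a single bundle with a large rounding error.
It uses a theorem of \citet{Ball89}: sections of a unit cube of codimension $k$ have volume at most $2^{k/2}$.
(The bound for central sections extends to all sections by the Brunn--Minkowski inequality.)
In particular, if $\xi$ is uniform on a cube $[-1,1]^p$, then its orthogonal projection onto any $k$-dimensional subspace has density at most $2^{-k/2}\le1$.

\begin{lemma}\label{lem:dense}
If $n$ exceeds an absolute constant, then with probability at least $3/4$, every $v\in\Lambda$ satisfies
\[
\|Qv/9-v\|_1\ge\frac{n}{2000}\min\{\|v\|,\sqrt n\}.
\]
\end{lemma}

\begin{proof}
Fix $v\in\Lambda$, and denote the right-hand side by $\Delta$.
Let $\xi$ be the vector of entries of $S$ above the diagonal.
Since $Pv=v$, we have $Qv=PSv=M\xi$, where the column of $M$ indexed by the pair $i<k$ is $P(v_ke_i-v_ie_k)$ and the $e_i$ are the standard basis vectors.
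Consequently,
\[
MM^\top=P(\|v\|^2I-vv^\top)P=\|v\|^2P-vv^\top .
\]
This is $\|v\|^2$ times the orthogonal projection onto the $(n-2)$-dimensional space $H=\{\one,v\}^\perp$.
Thus, $M/\|v\|$ is an orthogonal projection followed by an isometry onto $H$.
By Ball's theorem, $Qv$ has density at most $\|v\|^{-(n-2)}$ on $H$.

If the inequality fails for $v$, then $Qv$ lies in the intersection of $H$ with the $\ell_1$-ball of radius $9\Delta$ centered at $9v$.
By the Cauchy--Binet formula, the projection of $H$ onto some set of $n-2$ coordinates multiplies volumes by at least $\binom n2^{-1/2}\ge1/n$.
For $n\ge4$, the intersection therefore has volume at most
\[
n\cdot\frac{(18\Delta)^{n-2}}{(n-2)!}\le n\left(\frac{100\Delta}{n}\right)^{n-2}.
\]
Let $t=\lceil\|v\|/\sqrt n\rceil$.
As $\min\{1,\sqrt n/\|v\|\}\le2/t$, the inequality fails for $v$ with probability at most $n(10t)^{-(n-2)}$.
Moreover, $Qv$ is orthogonal to $v$, so $\|Qv/9-v\|_1\ge\|v\|$, and failure is impossible unless $t\le n$.

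The axis-parallel unit cubes centered at the points of $\Lambda$ with norm at most $t\sqrt n$ have disjoint interiors and lie in a ball of radius $(t+1/2)\sqrt n$.
Hence, there are at most $(\sqrt{2\pi\mathrm{e}}\,(t+1/2))^n\le(7t)^n$ such points.
The total probability of failure is at most $\sum_{t=1}^n(7t)^n\cdot n(10t)^{-(n-2)}\le49n^4(0.7)^{n-2}$, which tends to $0$.
\end{proof}

The second lemma handles many bundles with small rounding errors.
Let $\theta$ be $s/n$ minus an integer nearest to it, so that $|\theta|=d/n$, and let $J=\lceil\sqrt L\rceil$.
For vectors $z_1,\dots,z_J\in\mathbb{Z}^n$, let $F_t$ be the support of $z_t$ minus the supports of $z_1,\dots,z_{t-1}$, and let $U=F_1\cup\dots\cup F_J$.
We call the sequence \emph{admissible} if for every $t$,
\[
\one^\top z_t=\theta n,\qquad\|z_t\|^2\le2\psi^2,\qquad\text{and}\qquad\sum_{k\in F_t}|(z_t)_k|\ge d/2 .
\]
An integer vector $z$ with $\|z\|^2\le2\psi^2$ has $\|z\|_1\le2d\ln L$.
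The supports of any $J$ such vectors therefore have total size at most
\begin{equation}\label{eq:support}
2Jd\ln L\le\frac{4n\ln L}{\sqrt L},
\end{equation}
which is at most $n/2$ when $L$ is large.

We use the following theorem of \citet{MS90}.
There is an absolute constant $C_0\ge1$ such that for independent uniform signs $\sigma_k$, every real vector $a$, and every $\tau>0$,
\begin{equation}\label{eq:MS}
\Pr\Big[\sum_k a_k\sigma_k\ge K(a,\tau)/C_0\Big]\ge\exp(-C_0\tau^2)/C_0,
\quad\text{where }K(a,\tau)=\min_{a'+a''=a}\big(\|a'\|_1+\tau\|a''\|\big).
\end{equation}

\begin{lemma}\label{lem:sparse}
There are absolute constants $c_0>0$ and $L_0\ge 3$ such that if $L\ge L_0$, then with probability at least $1/2$, every admissible sequence satisfies
\[
\sum_{i\notin U}\max\{0,(Qz_1)_i,\dots,(Qz_J)_i\}\ge c_0n\psi .
\]
\end{lemma}

\begin{proof}
We take $L_0$ large enough for the estimates below; note that $n\ge L\ge L_0$.

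First, let $a$ be an integer vector with $\|a\|_1\ge d/2$, and let $a=a'+a''$.
The coordinates with $|a''_k|<|a_k|/2$ contribute at least $|a_k|/2$ each to $\|a'\|_1$.
The others contribute at least $a_k^2/4\ge|a_k|/4$ each to $\|a''\|^2$.
One of the two groups carries at least half of $\|a\|_1$, so $K(a,\tau)\ge\min\{d/8,\tau\sqrt d/4\}$.
For $\tau^2=(\ln L)/(8C_0)$, this is at least $\psi/(12\sqrt{C_0})$.
A uniform variable on $[-1,1]$ has the same distribution as the average of a uniform sign and an independent uniform variable on $[-1,1]$.
Thus, by \eqref{eq:MS} and symmetry, independent uniform variables $\xi_k$ on $[-1,1]$ satisfy
\begin{equation}\label{eq:anti}
\Pr\Big[\sum_k a_k\xi_k\ge\kappa\psi\Big]\ge\frac{L^{-1/8}}{2C_0}\ge L^{-1/4},\qquad\text{where }\kappa=\frac{1}{24\,C_0^{3/2}} .
\end{equation}

Now, fix an admissible sequence.
Call a row $i\notin U$ \emph{successful} if $(Sz_t)_i\ge\kappa\psi$ for some $t$.
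Write $(Sz_t)_i=O_t+N_t$, where $N_t$ collects the terms from the columns in $F_t$ and $O_t$ collects those from $F_1\cup\dots\cup F_{t-1}$.
The vector $(O_1,\dots,O_J)$ has a symmetric distribution, so with probability at least $1/2$, at least $J/2$ of its entries are non-negative.
Reveal the entries of row $i$ in $F_1,F_2,\dots$ in this order.
The value $O_t$ is known before $F_t$ is revealed, and by \eqref{eq:anti}, we have $N_t\ge\kappa\psi$ with conditional probability at least $L^{-1/4}$.
Hence, the probability that at least $J/2$ of the $O_t$ are non-negative and yet the row is unsuccessful is at most $(1-L^{-1/4})^{J/2}\le1/4$.
It follows that each row $i\notin U$ is successful with probability at least $1/4$.
These events depend on disjoint sets of independent entries, and there are at least $n/2$ of them by \eqref{eq:support}.
So, except with probability $\exp(-n/64)$, at least $n/16$ rows are successful.

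To pass from $S$ to $Q$, observe that $Pz_t=z_t-\theta\one$ and $\one^\top S\one=0$, which gives
\begin{equation}\label{eq:center}
(Qz_t)_i=(Sz_t)_i-\theta(S\one)_i-\mu_t,\qquad\text{where }\mu_t=\frac1n\sum_{k<\ell}S_{k\ell}\big((z_t)_\ell-(z_t)_k\big).
\end{equation}
The squares of the coefficients in $\mu_t$ sum to at most $\|z_t\|^2/n\le2\psi^2/n$.
By Hoeffding's inequality, $\mu_t\le\kappa\psi/2$ except with probability $\exp(-\kappa^2n/16)$.

Let $b=\lfloor2d\ln L\rfloor$, so that $d\le b\le n$.
At most $\binom{2n+b}{b}\le(3\mathrm{e}L)^b$ integer vectors have $\ell_1$-norm at most $b$.
By \eqref{eq:support}, the number of admissible sequences is at most $\exp(4n\ln L\ln(3\mathrm{e}L)/\sqrt L)$.
The coefficient of $n$ in this exponent tends to $0$ as $L$ grows.
A union bound therefore shows that, with probability at least $3/4$, every admissible sequence has at least $n/16$ successful rows and satisfies $\mu_t\le\kappa\psi/2$ for all $t$.

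Finally, $\sum_i|\theta(S\one)_i|$ has expectation at most $d\sqrt n=n\sqrt{d/L}\le n\psi/\sqrt L$.
With probability at least $3/4$, it is at most $4n\psi/\sqrt L$.
When this event and the previous one both occur, \eqref{eq:center} shows that the sum in the lemma is at least
\[
\frac n{16}\cdot\frac{\kappa\psi}{2}-\frac{4n\psi}{\sqrt L}\ge\frac{\kappa}{64}\,n\psi .\qedhere
\]
\end{proof}

We now combine the two lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For bounded $n$, the claim follows from \eqref{eq:known} by taking $C$ large.
For large $n$, fix a matrix $Q$ that satisfies the conclusion of Lemma~\ref{lem:dense} and, if $L\ge L_0$, also that of Lemma~\ref{lem:sparse}.
Let agent $i$ have utility $0$ for the goods in $A_i$, and utility $1+Q_{ik}/9\in[2/3,4/3]$ for the goods in $A_k$ when $k\ne i$.

Let $\cB$ be an EF1 allocation that is reached with $T$ exchanges.
Define $Y=X-(s/n)\one\one^\top$ and $Z=(Q/9-I)Y$.
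The columns $y_1,\dots,y_n$ of $Y$ belong to $\Lambda$, and all rows and columns of $Y$ and $Z$ sum to zero.
Since $QX=QY$ and $Q$ has a zero diagonal,
\[
u_i(B_j)=s-x_{ij}+(QX)_{ij}/9=s-s/n+Z_{ij}.
\]
EF1 thus implies that $Z_{ii}\ge\max_jZ_{ij}-4/3$.
On the other hand, skew-symmetry gives
\[
\tr Z=s-\tr X+\frac19\sum_{i<k}Q_{ik}(x_{ki}-x_{ik})\le s-\tr X+\frac{\alpha(X)}{3}.
\]
Writing $\Phi=\sum_i\max_jZ_{ij}$, we deduce from Lemma~\ref{lem:cost} that
\[
T-\frac{s(n-1)}{2}\ge\frac{s-\tr X}{2}+\frac{\alpha(X)}{6}\ge\frac{\tr Z}{2}\ge\frac\Phi2-\frac{2n}{3}.
\]
It remains to bound $\Phi$ from below.
Each of its terms is non-negative, because the rows of $Z$ sum to zero.
Let $\beta=1/\sqrt{2\ln L_0}\le1$.

\medskip
\textbf{Case 1: $\|y_j\|\ge\beta\psi$ for some $j$.}
Column $j$ of $Z$ sums to zero, so its positive entries make up half of its $\ell_1$-norm.
By Lemma~\ref{lem:dense} and the bound $\psi\le\sqrt n$, we get $\Phi\ge\frac12\|Qy_j/9-y_j\|_1\ge\beta n\psi/4000$.

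\medskip
\textbf{Case 2: $\|y_j\|<\beta\psi$ for all $j$.}
By \eqref{eq:minnorm}, we have $\|y_j\|\ge\psi/\sqrt{2\ln L}$, and so $L>L_0$.
Each vector $y_j+\theta\one$ is integral and has sum $\theta n$.
Its squared norm is $\|y_j\|^2+d^2/n\le2\|y_j\|^2\le2\psi^2$, again by \eqref{eq:minnorm}.
The average of these $n$ vectors is $\theta\one$.
Hence, given any set of at most $n/2$ coordinates, one of the vectors has $\ell_1$-norm at least $|\theta|n/2=d/2$ outside that set.
In view of \eqref{eq:support}, we can select an admissible sequence $z_t=y_{j_t}+\theta\one$ greedily, for $t=1,\dots,J$.
For $i\notin U$, we have $(y_{j_t})_i=-\theta$, and therefore $Z_{ij_t}\ge(Qz_t)_i/9-1/2$.
Lemma~\ref{lem:sparse} now yields $\Phi\ge c_0n\psi/9-n/2$.

\medskip
In both cases, $T\ge s(n-1)/2+cn\psi-n$ for an absolute constant $c>0$.
\end{proof}

Theorems~\ref{thm:upper} and \ref{thm:lower} determine the order of the excess when $s$ is close to a multiple of $n$.

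\begin{corollary}\label{cor:order}
Along any sequence of pairs $(n,s)$, we have $f(n,s)=s(n-1)/2+O(n)$ if and only if $d$ is bounded.
Moreover, there is an absolute constant $d_0$ such that $e(n,s)=\Theta(dn)$ uniformly for $d_0\le d\le\ln n$.
\end{corollary}

\begin{proof}
We always have $-n/2\le e(n,s)\le3dn/2$.
The first statement follows from Theorem~\ref{thm:lower} because $\psi\ge\sqrt{d\ln2}$.
If $d\le\ln n$, then $\ln L\ge(\ln n)/2\ge d/2$, so $\psi\ge d/\sqrt2$, which gives the second statement.
\end{proof}

\section{Identical Utilities}\label{sec:identical}

For identical binary utilities, \citet[Thm.~5.3]{YIKS25} proved that the worst case is at most $s\lfloor n^2/4\rfloor/n$ and at least $\lceil n/2\rceil\cdot\lfloor s\lfloor n/2\rfloor/n\rfloor$.
In their Appendix~A, they conjectured that arbitrary identical utilities behave in roughly the same way.
They verified this for two agents, and for three agents under a weakening of EF1 when $s$ is divisible by $3$.
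We prove the conjecture for every number of agents.

Our algorithm is a variant of their greedy algorithm.
The difference is that we identify the richest agent by $\bar u(B)=u(B)-\max_{g\in B}u(g)$ instead of $u(B)$.
In the analysis, we compare all goods with a single threshold, and charge each exchange to its two participants.

\begin{theorem}\label{thm:identical}
For all $n$ and $s$,
\[
\left|\fid(n,s)-\frac{s\lfloor n^2/4\rfloor}{n}\right|<n .
\]
\end{theorem}

\begin{proof}
The lower bound follows from the bound for identical binary utilities quoted above.
For the upper bound, let $\tau^+=\max_i\bar u(B_i)$ and $\tau^-=\min_ju(B_j)$ in the current allocation $\cB$.
This allocation is EF1 exactly when $\tau^+\le\tau^-$.
As long as $\tau^+>\tau^-$, choose a \emph{giver} $i$ with $\bar u(B_i)=\tau^+$ and a \emph{receiver} $j$ with $u(B_j)=\tau^-$; these are different agents.
Exchange a best good $g$ of $B_i$ for a worst good $h$ of $B_j$.
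We have $u(g)\ge\tau^+/s>\tau^-/s\ge u(h)$, so the new bundles satisfy
\begin{equation}\label{eq:greedy}
\bar u(B'_i)\le\tau^+\le u(B'_i)\qquad\text{and}\qquad\bar u(B'_j)\le\tau^-\le u(B'_j).
\end{equation}
In particular, $\tau^+$ never increases and $\tau^-$ never decreases.

Suppose that the algorithm makes at least $T\ge1$ exchanges, and consider only the first $T$.
Choose $\tau$ strictly between the values of $\tau^-$ and $\tau^+$ just before the $T$-th exchange.
Then $\tau^-<\tau<\tau^+$ before each of the $T$ exchanges.
By \eqref{eq:greedy}, a giver is left with utility above $\tau$, so she is not the receiver in her next exchange.
Similarly, a receiver is left with a bundle whose $\bar u$-value is below $\tau$, so she is not the giver in her next exchange.
Thus, no agent takes both roles.
If $g_t$ and $h_t$ are the goods in the $t$-th exchange, then
\[
a_t=u(g_t)-\tau/s>0\qquad\text{and}\qquad b_t=\tau/s-u(h_t)>0 .
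\]
Givers hand over only goods worth more than $\tau/s$ and obtain only goods worth less, and the reverse holds for receivers.
Hence, no good moves twice.

Consider a giver, and let $E$ be the set of her exchanges.
After the last of them, she holds the goods $h_t$ for $t\in E$, and $s-|E|$ of her initial goods.
Each of the latter is worth at most $u(g_t)$ for every $t\in E$.
Her utility exceeds $\tau$, so $\sum_{t\in E}b_t<(s-|E|)\min_{t\in E}a_t$.
It follows that
\begin{equation}\label{eq:giver}
\sum_{t\in E}(1+b_t/a_t)\le s .
\end{equation}
Next, consider a receiver, and let $E'$ be the set of her exchanges other than her last one.
Just before her last exchange, she holds the goods $g_t$ for $t\in E'$, and $s-|E'|$ of her initial goods.
Each of the latter is worth at least $u(h_t)$ for every $t\in E'$.
Her utility is then below $\tau$, so if $E'$ is nonempty, $\sum_{t\in E'}a_t<(s-|E'|)\min_{t\in E'}b_t$.
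Whether or not $E'$ is empty, we obtain
\begin{equation}\label{eq:receiver}
\sum_{t\in E'}(1+a_t/b_t)\le s .
\end{equation}

Let there be $p$ receivers, and hence at most $n-p$ givers, and put $\lambda=p/n$.
By the AM--GM inequality, every exchange $t$ satisfies
\[
1\le\lambda^2(1+b_t/a_t)+(1-\lambda)^2(1+a_t/b_t).
\]
Sum this over the $T-p$ exchanges that are not the last exchange of their receiver.
By \eqref{eq:giver} and \eqref{eq:receiver},
\[
T-p\le\lambda^2s(n-p)+(1-\lambda)^2sp=\frac{sp(n-p)}{n}\le\frac{s\lfloor n^2/4\rfloor}{n}.
\]
Since $p\le n-1$, the algorithm stops at an EF1 allocation after at most $s\lfloor n^2/4\rfloor/n+n-1$ exchanges.
\end{proof}

\section{Conclusion and Future Work}

We have shown that the worst-case cost of reaching EF1 by exchanges depends substantially on how the bundle size relates to the number of agents.
With bundles of constant size, round-robin is asymptotically optimal.
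With bundles of any size, the formula $s(n-1)/2$ is accurate up to $O(n)$ only when $s$ is within a bounded distance of a multiple of $n$.
For identical utilities, in contrast, one formula is accurate up to $n$ in all cases.

The main question that we leave open is whether Theorem~\ref{thm:lower} is tight when $d$ is much larger than $\ln n$.
For $d$ proportional to $n$, we only know that the excess lies between $\Omega(n^{3/2})$ and $O(n^2)$.
A matching upper bound would imply that $f(n,s)=(1/2+o(1))sn$ whenever $n\to\infty$ and $s/\ln n\to\infty$.
In addition, the digraphs in Lemma~\ref{lem:digraph} are extremely large, and it would be interesting to know how fast $s$ may grow with $n$ while round-robin remains asymptotically optimal.
Finally, two exact questions remain: is $f(3,s)=s$ for all $s\ge2$, and is $\fid(n,s)\le sn/4$ for all $n$ and $s$?

\end{document}
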